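\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\begin{document}
\title{On energy relaxation as a source of the spin-Hall effect in dirty Rashba semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The magnetization at an ideal hard wall of a dirty Rashba semiconductor is calculated in the presence of spin-conserving inelastic collisions. The energy-resolved spin-diffusion equations are solved exactly for any temperature, collision operator and energy dependence of the transport time. The spin-current tensor induced by the bias vanishes everywhere. Nevertheless, a perpendicular magnetization appears at the wall whenever the diffusion coefficient and the drift velocity are correlated functions of energy. It can be comparable to the bulk polarization. A sharp bound is obtained for a degenerate gas, and a sign rule for quasi-elastic collisions with Rashba and Dresselhaus coupling. The accepted absence of the spin-Hall effect is thus a special case.
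\end{abstract}
\maketitle

A central aim of spintronics is to polarize electrons in nonmagnetic materials by electrical means. The Rashba interaction offers the simplest way to do so. A current through a two-dimensional Rashba semiconductor orients the spins uniformly in the plane \cite{Edelstein}. Whether it also produces a perpendicular magnetization at the sample edges, that is a spin-Hall effect, has proved much harder to decide.

The bulk spin-Hall current of this model vanishes in the presence of disorder \cite{Inoue,Mishchenko}. This does not settle the matter, since the edge magnetization depends on the boundary conditions. Bleibaum \cite{Bleibaum05} solved the spin-diffusion equations in a half plane and concluded that the effect is absent in the dirty limit. The opposite conclusion was drawn in Ref.~[\onlinecite{Galitski}]. The condition now accepted for a hard wall, the vanishing of the normal nonequilibrium spin current, was used in Ref.~[\onlinecite{Malshukov}] and derived in Refs.~[\onlinecite{Bleibaum06}] and [\onlinecite{Tserkovnyak}]. With it the bulk polarization extends unchanged up to the wall. Edge magnetizations have been found for cubic spin-orbit coupling \cite{Malshukov}, near contacts \cite{Mishchenko,Adagideli}, for an inhomogeneous mobility \cite{Tserkovnyak}, and as an interference effect in the clean limit \cite{Sonin,Khaetskii}. For a uniform dirty sample with linear coupling and an ideal edge the established answer is zero.

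The derivations of this answer all treat electrons of different energy as independent. (The equations of Ref.~[\onlinecite{Bleibaum06}] contain a current in energy space, but its study is left open.) At finite temperature an electron may well change its energy before it loses its spin. The ratio of the two rates is known to affect the bulk polarization \cite{Aronov,Golub}. An inelastic lifetime has also been argued to restore the bulk spin-Hall conductivity \cite{Inelastic}. We shall see that this conductivity remains zero if the collisions conserve spin.

Here we solve the half-plane problem with energy relaxation, keeping the accepted boundary condition. We obtain the edge magnetization as an explicit function of the inelastic collision operator and show that it is in general nonzero. The criterion for this does not depend on the type or strength of the collisions. The null result of Refs.~[\onlinecite{Bleibaum05,Malshukov,Bleibaum06,Tserkovnyak}] is recovered as the zero mode of the operator.

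We put $\hbar=k_B=1$ and consider the half plane $y>0$. Up to a constant the one-particle Hamiltonian is
\begin{equation}\label{H}
H=\frac{1}{2m}\sum_{i=x,y}\Big(\hat p_i+\frac12{\bm\sigma}\cdot{\bm A}_i\Big)^2+V({\bm x}).
\end{equation}
The constant vectors ${\bm A}_i$ lie in the plane, and we write ${\bm A}_x\times{\bm A}_y=B{\bm e}_z$. For the Rashba interaction with coupling $\alpha>0$,
\begin{equation}\label{Rashba}
{\bm A}_x=-q{\bm e}_y,\qquad {\bm A}_y=q{\bm e}_x,\qquad q=2m\alpha .
\end{equation}
If the linear Dresselhaus coupling $\beta$ of a (001) well is added, then $B=4m^2(\alpha^2-\beta^2)$ for every orientation of the edge. The random potential $V$ is statistically isotropic but need not be short-ranged. It gives a transport time $\tau(E)$ and a diffusion coefficient $D(E)=E\tau(E)/m$.

We start from the covariant Boltzmann equation of Ref.~[\onlinecite{Gorini}], which holds when $1/\tau$ and the spin splitting are small compared with $E$. In the stationary state it reads
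\begin{equation}\label{Boltz}
v_i\Big(\partial_if+\frac i2[{\bm\sigma}\cdot{\bm A}_i,f]\Big)
+\frac12\Big\{{\cal F}_i,\frac{\partial f}{\partial p_i}\Big\}=I_{\rm el}+I_{\rm in}.
\end{equation}
Here ${\bm p}=m{\bm v}$ is the kinetic momentum, repeated indices are summed, and the force in an electric field $F$ along the edge is ${\bm{\mathcal F}}=-eF{\bm e}_x+\frac12B\sigma_z\,{\bm v}\times{\bm e}_z$.

To the impurity term $I_{\rm el}$ we have added the collision integral $I_{\rm in}$ for phonons or other electrons, with a rate $1/\tau_{\rm in}$. These interactions involve only the particle density and are invariant under local spin rotations. In the covariant variables $I_{\rm in}$ therefore has the same form as without spin-orbit coupling, up to terms of relative order $B/p^2$. Such terms are smaller than the force term retained in Eq.~(\ref{Boltz}) by $1/E\tau_{\rm in}$. We drop them, and we neglect Fermi-liquid renormalizations.

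In linear response and to first order in the spin-charge coupling we write
\begin{equation}\label{ansatz}
f=f_0-f_0'(E)\,\big[p_xu(E)+{\bm\sigma}\cdot{\bm\phi}({\bm p},y)\big],
\end{equation}
with $f_0$ the Fermi function. We assume $\tau\ll\tau_{\rm in}$ and also allow for a temperature gradient along the edge. The drift velocity at energy $E$ is then
\begin{equation}\label{u}
u(E)=-\frac{\tau(E)}{m}\Big(eF+\xi\,\frac{\partial_xT}{T}\Big),\qquad \xi=E-E_F,
\end{equation}
where $eF$ includes the gradient of the chemical potential $E_F$. The charge part of Eq.~(\ref{ansatz}) is even in $p_y$, so a specular wall leaves it unchanged.

The force term contributes $\frac12Bv_yu\,{\bm e}_z$ to the spin part of Eq.~(\ref{Boltz}). It can be combined with the precession term by introducing
\begin{equation}\label{cov}
\tilde\nabla_i=\partial_i-{\bm A}_i\times,\qquad {\bm\mu}_0(E)=-\tfrac12u(E){\bm A}_x .
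\end{equation}
The left-hand side of the equation for ${\bm\phi}$ then becomes $v_i\tilde\nabla_i({\bm\phi}-{\bm\mu}_0)$. In the dirty limit, $|{\bm A}_i|v\tau\ll1$, the function ${\bm\phi}$ is close to its angular average ${\bm\mu}(E,y)$:
\begin{equation}\label{harm}
{\bm\phi}={\bm\mu}-\tau v_i\tilde\nabla_i({\bm\mu}-{\bm\mu}_0).
\end{equation}
Averaging the kinetic equation over angles now gives
\begin{equation}\label{diff}
D\,\tilde\nabla_i\tilde\nabla_i({\bm\mu}-{\bm\mu}_0)=\Lambda{\bm\mu}.
\end{equation}
Here $-\Lambda$ is the linearized inelastic collision operator. It acts on the energy variable, in the same way for each spin component. We place no restriction on the ratio of $\tau_{\rm in}$ to the spin relaxation time.

The wall conserves energy and spin, so ${\bm\phi}$ must be even in $p_y$ at $y=0$. By Eq.~(\ref{harm}) this means
\begin{equation}\label{bc}
\tilde\nabla_y({\bm\mu}-{\bm\mu}_0)\big|_{y=0}=0\quad\mbox{for every }E.
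\end{equation}
This is the condition of Refs.~[\onlinecite{Malshukov,Bleibaum06,Tserkovnyak}]. For $\Lambda=0$ the solution is ${\bm\mu}={\bm\mu}_0$, which is their result.

Let $\langle h\rangle=\int dE\,w\,h$ denote the average with the normalized weight $w\propto-f_0'$, and let $\chi=\partial n/\partial E_F$. The spin density, in units of $\hbar/2$, and the nonequilibrium spin-current tensor are
\begin{equation}\label{obs}
{\bm S}=\chi\langle{\bm\mu}\rangle,\qquad
J_{ik}=-\chi\big\langle D\,[\tilde\nabla_i({\bm\mu}-{\bm\mu}_0)]_k\big\rangle .
\end{equation}
We take $T>0$ and confine $E$ to a finite interval in which the kinetic description holds and $\tau$ and $D$ are smooth and positive.

Three properties of $\Lambda$ will be used: it is self-adjoint with respect to $\langle h_1h_2\rangle$, it is nonnegative, and its only zero mode is the constant. The first two follow from detailed balance. The third says that the collisions conserve spin and connect all energies. For phonons, $\langle h\Lambda h\rangle$ is an integral of $[h(E)-h(E')]^2$ with a nonnegative weight. For electron-electron collisions the integrand is $(s_1h_1+s_2h_2-s_3h_3-s_4h_4)^2$, where $h_j=h(E_j)$ and $s_j=\pm1$ are the spin projections.

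We first treat the Rashba case (\ref{Rashba}) and define
\begin{equation}\label{K}
K=\frac{1}{q^2D}\,\Lambda,\qquad (h_1,h_2)=\langle Dh_1h_2\rangle .
\end{equation}
The operator $K$ is self-adjoint and nonnegative in this new scalar product, and its only zero mode is again the constant. Its spectral values $\lambda$ measure the inelastic rates in units of the D'yakonov-Perel' rate $q^2D$. Put $\eta=qy$ and $a(E)=m\alpha u(E)$, so that ${\bm\mu}_0=a{\bm e}_y$. The component $\mu_x$ obeys $\mu_x''=(1+K)\mu_x$ with $\mu_x'(0)=0$, and therefore vanishes. The other two satisfy
\begin{align}
\mu_y''+2\mu_z'&=(1+K)\mu_y-a,\label{my}\\
\mu_z''-2\mu_y'&=(2+K)\mu_z,\label{mz}
\end{align}
with $\mu_y'+\mu_z=0$ and $\mu_z'-\mu_y+a=0$ at $\eta=0$.

The energy now enters only through $K$ and the source $a$. In the spectral representation of $K$ the problem thus separates, and it suffices to solve it with $K$ replaced by a number $\lambda\ge0$ and $a$ by 1. Writing $\mu_y=(1+\lambda)^{-1}+Y$ and $\mu_z=Z$ we have
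\begin{gather}
Y''+2Z'=(1+\lambda)Y,\quad Z''-2Y'=(2+\lambda)Z,\label{YZ}\\
Y'(0)=-Z(0),\qquad Z'(0)=Y(0)-\frac{\lambda}{1+\lambda}.\label{YZbc}
\end{gather}
Solutions proportional to $e^{-k\eta}$ require
\begin{equation}
k^4+(1-2\lambda)k^2+R^2=0,\quad R=\sqrt{(1+\lambda)(2+\lambda)}.
\end{equation}
Two of the roots give growing solutions. The other two are $k=\kappa\pm i\omega$, where
\begin{equation}\label{roots}
2\kappa=\sqrt{2P-1},\quad 4\kappa\omega=\sqrt{7+16\lambda},\quad P=\lambda+R,
\end{equation}
and $\kappa^2+\omega^2=R$. For a bounded solution both $Y$ and $Z$ therefore obey $X''+2\kappa X'+RX=0$. We use this to eliminate the second derivatives from Eq.~(\ref{YZ}) at $\eta=0$, and insert $Y'(0)=-Z(0)$:
\begin{align}
2\kappa Z(0)+2Z'(0)&=(P+1)Y(0),\\
2\kappa Z'(0)&=-PZ(0).\label{slope}
\end{align}
Together with the second condition (\ref{YZbc}) these are three linear equations for $Y(0)$, $Z(0)$ and $Z'(0)$. They have a unique solution, in which $Z(0)$ equals
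\begin{equation}\label{Z0}
Z_0(\lambda)=\frac{\lambda}{1+\lambda}\,\frac{(P+1)\sqrt{2P-1}}{P^2+P-1}.
\end{equation}
Equation (\ref{slope}) gives $Z'(0)+\kappa Z_0=-Z_0/4\kappa$, and hence
\begin{equation}\label{Z}
Z(\lambda,\eta)=Z_0(\lambda)\,e^{-\kappa\eta}\Big(\cos\omega\eta-\frac{\sin\omega\eta}{\sqrt{7+16\lambda}}\Big).
\end{equation}
Returning to operators, we obtain the edge magnetization
\begin{equation}\label{main}
S_z(y)=\chi\big\langle Z(K,qy)\,a\big\rangle=\chi\big(D^{-1},Z(K,qy)\,a\big).
\end{equation}
This is the exact solution of Eqs.~(\ref{diff}) and (\ref{bc}). At the opposite edge of a wide strip $S_z$ has the opposite sign, by mirror symmetry.

Since $P\ge\sqrt2$, the amplitude $Z_0$ is positive for all $\lambda>0$. So is the integral $\int_0^\infty Z\,d\eta=Z_0(P-1)/2\kappa R$. For slow energy relaxation $Z_0\simeq(2\sqrt2-1)^{1/2}\lambda$. For fast relaxation $Z\simeq\lambda^{-1/2}e^{-\sqrt\lambda\,\eta}$, so that the magnetized layer shrinks to the energy relaxation length. In between, $Z_0$ reaches its maximum $Z_m\approx0.40$ near $\lambda=1.8$. The effect is therefore missed both by a purely elastic theory and by one that assumes local equilibrium in energy.

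Equation (\ref{Z0}) can be checked by continuing it to negative $\lambda$, where its singularities must reflect the free decay of spin in the half plane. It has a branch point at $-\lambda=7/16$ and a pole at $-\lambda=(3-\sqrt5)/2\approx0.382$. These are the bulk threshold and the edge-mode rate found in Ref.~[\onlinecite{Schwab}].

The magnetization (\ref{main}) is not accompanied by a spin current. By Eq.~(\ref{obs}), $J_{ik}$ is a scalar product with the constant function. It therefore contains only the mode $\lambda=0$, for which ${\bm\mu}={\bm\mu}_0$. Hence $J_{ik}(y)=0$ for all components and all $y$. The spin density, in contrast, is a scalar product with $1/D$, and this function overlaps with the other modes.

The mechanism is as follows. At a given energy the bulk spin-Hall current is proportional to $D(\mu_y-a)$. It vanishes only if the electrons of that energy carry their own polarization $a(E)$. Inelastic collisions share the polarization between energies and spoil this balance. Fast and slow electrons then carry opposite spin-Hall currents, whose sum is zero. The wall stops each of them separately. The spin density needed to drive the compensating diffusion is larger where $D$ is smaller, so the two densities do not cancel.

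We now ask whether the modes in Eq.~(\ref{main}) can cancel each other. Let $M(d\lambda)$ be the spectral measure of $K$ between $D^{-1}$ and $a$. It is real and of finite total variation, and $S_z=\chi\int M(d\lambda)Z(\lambda,\eta)$. Suppose that $S_z$ vanishes for all $y$. Then the Laplace transform of $S_z/\chi$,
\begin{equation}\label{Cauchy}
\Phi(\zeta)=\int M(d\lambda)\Big[\frac{c(\lambda)}{\zeta+k(\lambda)}+\frac{c^*(\lambda)}{\zeta+k^*(\lambda)}\Big],
\end{equation}
vanishes for ${\rm Re}\,\zeta>0$. Here $k=\kappa+i\omega$, and $c=\frac12Z_0(1-i/\sqrt{7+16\lambda})$ is bounded.

By Eq.~(\ref{roots}), $\kappa$ increases strictly with $\lambda$, and $\omega>0$. The points $-k$ and $-k^*$ thus trace two disjoint curves, each a graph over the half line ${\rm Re}\,\zeta\le-\kappa(0)$. Their complement is connected and $\Phi$ is analytic on it, so $\Phi=0$ everywhere off the curves. Being the Cauchy transform of a finite measure, $\Phi$ is locally integrable. Since the curves have zero area, $\Phi$ is zero as a distribution. We apply $\partial/\partial\zeta^*$ and use $\partial(\zeta+k)^{-1}/\partial\zeta^*=\pi\delta^{(2)}(\zeta+k)$. Each point of a curve belongs to a single $\lambda$, so this gives $c(\lambda)M(d\lambda)=0$. As $c\ne0$ for $\lambda>0$, the measure $M$ must vanish on $\lambda>0$.

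The total weight of this part of $M$ is known, however. By completeness,
\begin{align}
\int_{\lambda>0}M(d\lambda)&=(D^{-1},a)-\frac{(D^{-1},1)(1,a)}{(1,1)}\nonumber\\
&=\langle a\rangle-\frac{\langle Da\rangle}{\langle D\rangle},\label{weight}
\end{align}
and $\Lambda$ has dropped out. We have proved the following criterion. {\em For every inelastic collision operator with the three properties above, $S_z(y)$ does not vanish identically if}
\begin{equation}\label{crit}
\langle Du\rangle\ne\langle D\rangle\langle u\rangle .
\end{equation}

The difference of the two sides of Eq.~(\ref{crit}) is half the double average of $[D(E)-D(E')][u(E)-u(E')]$. It is nonzero if $D$ and $u$ are monotonic and neither is constant. Conversely, if either is constant, one of the two vectors in Eq.~(\ref{main}) is the zero mode and $S_z=0$. {\em For monotonic $D$ and $u$, the spin-Hall effect is therefore absent if and only if one of them is independent of energy.}

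For an electric field and $\tau\propto E^r$ the only exceptions are $r=0$ and $r=-1$. The white-noise potential of Ref.~[\onlinecite{Bleibaum05}] has $r=0$, so for that potential the null result survives inelastic collisions. Even there, a temperature gradient makes $u$ a linear function of $E$ and always magnetizes the edge. This happens although the bulk spin-Nernst current of the model is zero \cite{Raimondi}.

Next we determine the size of the effect in a degenerate gas. Since $Z(K,\eta)$ annihilates constants, we may subtract from $D^{-1}$ and $a$ in Eq.~(\ref{main}) their values at $E_F$. The differences are $-\xi D'/D^2$ and $\xi a'$, with the coefficients and energy derivatives taken at $E_F$. The remainders have norm $O(T^2)$. Furthermore $(\xi,\xi)=\pi^2DT^2/3+O(T^4)$, and $\|Z(K,\eta)\|\le\sqrt{8/7}\,Z_m$ by Eq.~(\ref{Z}). It follows that
\begin{align}
S_z(y)&=-\chi\,\frac{\pi^2T^2}{3}\,\frac{D'a'}{D}\,\bar Z(qy)+O(T^3),\label{deg}\\
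\bar Z(\eta)&=\frac{(\xi,Z(K,\eta)\,\xi)}{(\xi,\xi)},
\end{align}
with a remainder that is uniform in $\Lambda$ and $y$. The function $\bar Z$ is an average of the profiles (\ref{Z}) with nonnegative weights, not all at $\lambda=0$. Hence $0<\bar Z(0)\le Z_m$ and $\int\bar Z\,d\eta>0$, whatever the collision mechanism.

For an electric field let $S_0=-\chi e\alpha F\tau(E_F)$ be the Edelstein polarization, and let $r=d\ln\tau/d\ln E$ at $E_F$. The leading term of Eq.~(\ref{deg}) is
\begin{equation}\label{degE}
\frac{S_z(y)}{S_0}=-\frac{\pi^2}{3}\,r(1+r)\Big(\frac{T}{E_F}\Big)^2\bar Z(qy).
\end{equation}
For remote donors ($r=3/2$) and $T=0.1E_F$ its magnitude at the wall is up to five percent. For a temperature gradient the leading term is only of first order in $T/E_F$,
\begin{equation}\label{degT}
S_z(y)=\frac{\pi^2}{3}(1+r)\,\chi\alpha\tau\,\frac{T}{E_F}\,\partial_xT\;\bar Z(qy).
\end{equation}
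These terms are guaranteed to dominate the remainder at the wall when $\bar Z(0)\gg T/E_F$.

The bound $\bar Z(0)\le Z_m$ cannot be improved. To see this, take $\Lambda h=\lambda q^2D\,(h-\langle Dh\rangle/\langle D\rangle)$, which describes transitions with a rate proportional to $D(E)D(E')$. Then $K$ has the single nonzero eigenvalue $\lambda$, and at any temperature
\begin{equation}\label{single}
S_z(y)=\chi\Big(\langle a\rangle-\frac{\langle Da\rangle}{\langle D\rangle}\Big)Z(\lambda,qy).
\end{equation}
With $\lambda$ at the maximum of $Z_0$ the bound is attained as $T/E_F\to0$.

This example also shows that no small parameter remains in a nondegenerate gas. For $\tau\propto E$ and an electric field the energy cutoffs can be removed in Eq.~(\ref{single}), and $\langle Da\rangle/\langle D\rangle=3\langle a\rangle$. At $\lambda=2$ the bulk polarization is $\chi\langle(1+K)^{-1}a\rangle=\frac73\chi\langle a\rangle$, while $S_z(0)\approx-0.79\,\chi\langle a\rangle$. The edge magnetization is then a third of the bulk polarization.

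Finally we admit arbitrary ${\bm A}_i$ with $B\ne0$, that is Rashba and Dresselhaus coupling with any orientation of the edge. We set $q=1$ in Eq.~(\ref{K}). The problem separates as before. For a mode $\lambda$ with $u=1$, the deviation ${\bm\delta}={\bm\mu}-{\bm\mu}_0$ obeys
\begin{equation}
(\lambda-\tilde\nabla_i\tilde\nabla_i){\bm\delta}=-\lambda{\bm\mu}_0,\qquad
\tilde\nabla_y{\bm\delta}\big|_{y=0}=0.
\end{equation}
Let $C$ be the $2\times2$ matrix that maps an in-plane vector ${\bm\delta}$ to the pair $({\bm A}_i\times{\bm\delta})_z$. The bulk solution lies in the plane and equals ${\bm\delta}_b=-\lambda(\lambda+C^TC)^{-1}{\bm\mu}_0$. We have $C(\lambda+C^TC)^{-1}=(\lambda+CC^T)^{-1}C$ and $C{\bm\mu}_0=(0,B/2)$. Therefore $\tilde\nabla_y{\bm\delta}_b=b\,{\bm e}_z$, with
\begin{equation}\label{b}
b=\tfrac12B\lambda\,g(\lambda),\qquad g(\lambda)=\big[(\lambda+CC^T)^{-1}\big]_{yy}.
\end{equation}
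The matrix $CC^T$ is positive definite, because its determinant is $B^2$.

The edge part ${\bm\delta}_e={\bm\delta}-{\bm\delta}_b$ has to cancel the flux $b$ at the wall. It minimizes $Q[{\bm\delta}_e]+\lambda\int|{\bm\delta}_e|^2dy-2b\,\delta_{e,z}(0)$, where
\begin{equation}
Q[{\bm\delta}]=\int_0^\infty dy\,\big(|{\bm A}_x\times{\bm\delta}|^2+|\partial_y{\bm\delta}-{\bm A}_y\times{\bm\delta}|^2\big).
\end{equation}
The form $Q$ has a gap. Indeed, if its integrand vanishes on an interval, then ${\bm\delta}$ is parallel to ${\bm A}_x$ there. In that case $\partial_y{\bm\delta}$ lies in the plane while ${\bm A}_y\times{\bm\delta}$ is perpendicular to it, which forces ${\bm\delta}=0$. On an interval of unit length the spectrum is discrete, so its lowest eigenvalue $s_0$ is positive. Summing over such intervals gives $Q\ge s_0\int|{\bm\delta}|^2dy$.

The minimizer has $\delta_{e,z}(0)=b\,G(\lambda)$, where $G$ is the $zz$ element at $y=y'=0$ of the resolvent of $Q$. Being a diagonal element, it has the form $G(\lambda)=\int\rho(ds)/(s+\lambda)$, with a nonzero positive measure $\rho$ on $s\ge s_0$. Thus
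\begin{equation}\label{general}
S_z(0)=\tfrac12\chi B\,\langle D^{-1}\Lambda h\rangle,\qquad h=G(K)g(K)\,u .
\end{equation}
The function $h$ is a positive superposition of terms $(s+K)^{-1}(s'+K)^{-1}u$ with $s,s'>0$.

This fixes the sign at all temperatures for quasi-elastic collisions, such as those with acoustic phonons of energy small compared with $T$. With primes denoting energy derivatives, we then have $\Lambda h=-w^{-1}(w\Delta h')'$. Here $\Delta(E)>0$ is the energy diffusion coefficient, and $h'=0$ at the ends of the energy interval. Suppose $(s+K)h_1=h_2$, and put $j=w\Delta h_1'$. Differentiation yields
\begin{equation}
-\Big(\frac{j'}{wD}\Big)'+\frac{s\,j}{w\Delta}=h_2',
\end{equation}
with $j=0$ at both ends. If $h_2$ is nondecreasing and not constant, the maximum principle gives $j>0$ in the interior. Each resolvent therefore preserves monotonicity, and $h$ in Eq.~(\ref{general}) is strictly monotonic in the same direction as $u$. An integration by parts gives $\langle D^{-1}\Lambda h\rangle=-\int dE\,w\Delta h'D'/D^2$. {\em For quasi-elastic collisions and monotonic, nonconstant $D$ and $u$, the magnetization at the wall is thus nonzero, and}
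\begin{equation}\label{sign}
{\rm sgn}\,S_z(0)=-{\rm sgn}\big[(\alpha^2-\beta^2)\,D'u'\big].
\end{equation}
The magnetization reverses when a gate tunes $\alpha$ through $\pm\beta$. At $\alpha=\pm\beta$ the vectors ${\bm A}_i$ are parallel, the uniform bulk solution satisfies Eq.~(\ref{bc}), and $S_z=0$.

In summary, we have solved the spin-diffusion problem at a hard wall for arbitrary spin-conserving energy relaxation. The edge magnetization is given by Eqs.~(\ref{Z0})--(\ref{main}). It is nonzero under the condition (\ref{crit}), although the nonequilibrium spin-current tensor vanishes identically. A uniform dirty Rashba semiconductor with an ideal edge therefore does show a spin-Hall effect at finite temperature, except for special energy dependences of the transport time. The effect is largest when the energy and spin relaxation rates are comparable. Our results hold within the kinetic equation (\ref{Boltz}) in the diffusive limit $|{\bm A}_i|v\tau\ll1$, $\tau\ll\tau_{\rm in}$. Quantum corrections of order $1/E\tau$ are not included.

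\end{document}
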